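\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\res}{(\Hi^1_v)^\urcorner}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Atomic Decompositions of Quasi-Banach\\ Coorbit Spaces near the Optimal Density}
\author{Claude}
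\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how sparse the point set in an atomic decomposition of a quasi-Banach coorbit space can be. Let $g$ be a rapidly decaying, band-limited vector of a square-integrable representation of a connected amenable Lie group. Then the infimum of the possible densities is the bottom of the spectrum of $g$ with respect to the formal degree operator of Duflo and Moore. It is the same for all coorbit spaces, and it is approached by decompositions with dual molecules. For unimodular groups it equals the formal degree. For wavelets it is determined by the lowest frequency of the wavelet.
\end{abstract}

\section{Introduction}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG,Gro} produces series expansions from the orbit of an integrable representation $\pi$ of a locally compact group $\G$. Rauhut \cite{Rau} extended it to the coorbit spaces $\CC(Y)$ of solid quasi-Banach spaces $Y$. His main result \cite[Theorem 5.5]{Rau} says that, for a suitable vector $g$, the family $\{\pi(x_i)g\}_{i\in I}$ is an atomic decomposition of $\CC(Y)$ once the well-spread set $X=(x_i)_{i\in I}$ is dense enough. Van Velthoven and Voigtlaender \cite{VV} corrected the theory for groups without an invariant neighborhood and weakened the conditions on $g$. Building on \cite{RVV}, they also showed that the coefficient functionals can be chosen to be molecules. All these proofs approximate the reproducing formula by Riemann sums. They therefore need a high and unspecified density.

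This paper finds the density that is really needed. Let $K$ be the Duflo--Moore operator of $\pi$, and let $d_-(g)$ be the smallest point in the spectrum of $g$ with respect to $K^{-2}$. We prove that
\begin{equation}\label{main}
\inf\big\{D^+(X):\ \{\pi(x_i)g\}_{i\in I}\text{ is an atomic decomposition of }\CC(Y)\big\}=d_-(g)
\end{equation}
for each space $Y$. The same holds with the lower density $D^-$ in place of the upper density $D^+$. The sets of density at most $d_-(g)+\varepsilon$ that we construct give all the conclusions of Rauhut's theorem, and they have dual molecules. We assume that $\G$ has controlled F{\o}lner sets, as every connected amenable Lie group does, and that $g$ is rapidly decaying and band-limited. For unimodular groups every vector is band-limited and $d_-(g)$ is the formal degree $d_\pi$. In that case we show in addition that every atomic decomposition contains one of density at most $d_\pi+\varepsilon$.

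The closest earlier results concern frames in Hilbert spaces. The bound $D^-(X)\ge d_\pi$ is known for localized frames over unimodular amenable groups, see \cite{FGHKR,ER}. Frames of nearly critical density were obtained by Balan, Casazza and Landau \cite{BCL} for localized frames and Gabor systems, by Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite{GHOR} for Fock spaces, and by Bownik and van Velthoven \cite{BV} for reproducing kernels on doubling spaces. Such frames extend to other coorbit spaces when a Wiener lemma is available. This tool is missing for exponential weights and for groups of exponential growth, where a frame need not give expansions in the other spaces, see \cite[Section 1.2]{RVV}. Our proof does not use it.

For non-unimodular groups there is no positive threshold that is independent of $g$. The results of Heil and Kutyniok \cite{HK,Kut} give positivity of the density and relate it to the frame bounds, and Seip \cite{Seip} found the exact threshold for the Cauchy wavelets. As far as we know, both inequalities in (\ref{main}) are new for non-unimodular groups, even for wavelet frames in $L^2(\R)$. Seip's theorem also shows that (\ref{main}) cannot hold for all the vectors admitted in \cite{Rau}. For unimodular groups we extend (\ref{main}) to generic vectors without rapid decay. Whether it holds for all of them remains open.

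Section 2 fixes the setting. Section 3 reduces atomic decompositions to a local approximation property, and Section 4 studies band-limited vectors. The decompositions are constructed in Section 5, and their optimality is proved in Section 6. Section 7 treats modulation spaces and wavelets.

\section{Prerequisites}

Let $\G$ be a second countable locally compact group with left Haar measure $|\cdot|$ and modular function $\Delta$, so that $|Ex|=\Delta(x)|E|$. The right Haar measure is $\rho(E)=|E^{-1}|=\int_E\Delta(x)^{-1}dx$. The letter $C$ denotes constants that may change from line to line.

We fix a length function $\ell:\G\to[0,\infty)$, that is, $\ell(e)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. We write $\ell(x,y)=\ell(x^{-1}y)$. We assume that the balls $B_R=\{\ell\le R\}$ are compact, that $Q=B_1$ is a neighborhood of $e$, and that $\int_\G e^{-\kappa\ell(x)}dx<\infty$ for some $\kappa>0$. Thus $|B_R|\le Ce^{\kappa R}$. The following condition is assumed throughout.
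\begin{itemize}
\item[(F)] For every $\delta>0$ there is $c>0$ such that, for arbitrarily large $R$, some compact set $F\subset B_{cR}$ satisfies $0<\rho(FB_{2R})\le(1+\delta)\rho(F)$.
\end{itemize}

\begin{remark}\label{remF}
(a) These assumptions hold for the word length of every connected amenable Lie group. Indeed, Tessera \cite{Tes} proved that such a group has controlled F{\o}lner pairs. This gives a constant $C$ and, for each $n$, a compact set $H\subset B_{Cn}$ with $0<|B_nH|\le C|H|$. Fix $k$ with $(1+\delta)^k\ge C$ and take $n=2kR$, with $R$ an integer. For some $0\le j<k$ we have $|B_{2(j+1)R}H|\le(1+\delta)|B_{2jR}H|$, and $F=(B_{2jR}H)^{-1}$ satisfies (F). If $\G$ has finitely many components, one multiplies $F$ on the right by a set of representatives of the components.

(b) If $\G$ is compactly generated of polynomial growth, with word length $|x|$, one may also take $\ell(x)=\log(1+|x|)$. To see (F), apply the same pigeonhole argument to the word balls of radii $r,2r,\dots,r^2$.
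\end{remark}

A set $X=(x_i)_{i\in I}\subset\G$ is \emph{relatively separated} if $\sup_x\#(X\cap xQ)<\infty$. In this case
\begin{equation}\label{sum}
\sup_{y\in\G}\sum_{i\in I}e^{-\kappa\ell(y,x_i)}<\infty .
\end{equation}
It is \emph{well-spread} if, in addition, $\G=XB_L$ for some $L$.

\begin{definition}
Put $\nu_X(E)=\sum_{x_i\in E}\Delta(x_i)^{-1}$. The upper and lower densities of $X$ are
\begin{align*}
D^+(X)&=\inf\{t:\ \exists L\ \ \nu_X(E)\le t\,\rho(EB_L)\text{ for all compact }E\},\\
D^-(X)&=\sup\{t:\ \exists L\ \ t\,\rho(E)\le\nu_X(EB_L)\text{ for all compact }E\}.
\end{align*}
\end{definition}

Condition (F) gives $D^-(X)\le D^+(X)$. For unimodular groups this way of measuring density comes from \cite{GKS,PRS}, and it yields the usual Beurling densities \cite{PRS}. In general, if the sets $x_iU$ partition $\G$ for a relatively compact Borel set $U$, then $D^\pm(X)=1/\rho(U)$. For instance, the wavelet grid $\{(a^jbk,a^j)\}_{j,k\in\Z}$ in the connected affine group has the familiar affine density $1/(b\log a)$ of \cite{HK}.

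Let $\pi$ be an irreducible square-integrable unitary representation of $\G$ on $\Hi$. We write $f_x=\pi(x)f$ and $V_gf(x)=\la f,g_x\ra$. By \cite{DM} there is an injective positive self-adjoint operator $K$, whose domain consists of the $u$ with $V_uu\in L^2(\G)$, such that
\begin{equation}\label{orth}
\int_\G\la f,u_y\ra\la u'_y,f'\ra\,dy=\la Ku',Ku\ra\la f,f'\ra .
\end{equation}
The \emph{formal degree operator} $\Theta=K^{-2}$ satisfies
\begin{equation}\label{semi}
\pi(x)^{-1}\Theta\,\pi(x)=\Delta(x)\Theta .
\end{equation}
If $\G$ is unimodular, then $\Theta$ is a scalar, the formal degree $d_\pi$.

Let $Y$ be a solid quasi-Banach space of functions on $\G$ that contains the characteristic functions of compact sets. Put $\cM_E\Phi(x)=\|\chi_{xE}\Phi\|_\infty$. The Wiener amalgam space $W=W(L^\infty,Y)$ and the sequence space $Y_d=Y_d(X)$ have the quasi-norms
\[
\|\Phi|W\|=\|\cM_Q\Phi|Y\|,\qquad \|(c_i)|Y_d\|=\Big\|\sum_i|c_i|\chi_{x_iQ}\Big|Y\Big\| .
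\]

\begin{definition}
Let $0<p\le1$ and $b\ge0$. The space $Y$ has \emph{order $(p,b)$} if it is $p$-normed and the left and right translations $L_x$, $R_x$ have norm at most $Ce^{b\ell(x)}$ on $W$.
\end{definition}

All spaces $Y$ below are assumed to have some order. The translation norms are submultiplicative, so for a word length this only asks that they be locally bounded. The spaces $W$ and $Y_d$ are complete, and replacing $Q$ by another compact neighborhood of $e$ gives equivalent quasi-norms \cite[Theorem 3.1]{Rau}.

Let $g$ be an analyzing vector with $\|Kg\|=1$. Put $v(x)=\max\{1,\|L_{x^{-1}}\|_{W\to W}\}$, and let $\res$ be the anti-dual of $\Hi^1_v=\{u\in\Hi:V_gu\in L^1_v\}$. The coorbit space of $Y$ is the quasi-Banach space
\[
\CC(Y)=\{f\in\res:V_gf\in W\},\qquad\|f|\CC(Y)\|=\|V_gf|W\| .
\]
We use the following standard facts, see \cite{FG} and \cite[Lemmas 3.2 and 4.1]{Rau}. The norm of $\res$ is equivalent to $\sup|V_gf|/v$, and $\la f,u\ra=\int V_gf\,\overline{V_gu}$ for $u\in\Hi^1_v$. A bounded net in $\res$ converges weak-$*$ if its transforms converge pointwise. Every $c\in Y_d$ satisfies $|c_i|\le Cv(x_i)$. The convolution relation that is shown in \cite{VV} to fail on general groups is not used here.

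\section{Rapid Vectors and Molecules}

\begin{definition}
A vector $g\ne0$ is \emph{rapid} if $|V_gg|\le C_ae^{-a\ell}$ for every $a\ge0$.
\end{definition}

From now on $g$ is rapid and $\|Kg\|=1$. For $a\ge0$ and $x\in\G$ we set
\[
\|f\|_{a,x}=\int_\G|V_gf(y)|\,e^{a\ell(x,y)}dy .
\]
Then $\|f_x\|_{a,x}=\|f\|_{a,e}$ and $\|f\|_{a,x}\le e^{a\ell(x,y)}\|f\|_{a,y}$. The formula $f=\int V_gf(y)g_y\,dy$ gives
\begin{equation}\label{point}
\|f\|\le\|g\|\,\|f\|_{a,x},\qquad |V_gf(y)|\le C_a\|f\|_{a,x}\,e^{-a\ell(x,y)} .
\end{equation}
From $|V_gf|\le\|f\|\|g\|$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{interp}
\|f\|_{a,x}^2\le C\|f\|\,\|f\|_{2a+\kappa,x}.
\end{equation}
In particular, $\|g_u-g\|_{a,e}\to0$ as $u\to e$.

Let $\cS$ be the space of all $f\in\Hi$ with $\|f\|_{a,e}<\infty$ for every $a$. For $f,h\in\cS$ we have $|V_hf(x)|\le\int|V_gf||V_gh_x|\le C_ae^{-a\ell(x)}$ for every $a$. Hence all non-zero elements of $\cS$ are rapid.

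Given $(p,b)$, we put
\[
a_0=b+\kappa/p+1,\qquad a_1=a_0+\kappa,\qquad a_2=a_0+2\kappa .
\]
We use the Peetre-type maximal function $\cP\Phi(x)=\operatorname{ess\,sup}_y|\Phi(y)|e^{-a_0\ell(x,y)}$.

\begin{lemma}\label{peetre}
If $Y$ has order $(p,b)$, then $\|\cP\Phi|W\|\le C\|\Phi|W\|$.
\end{lemma}

\begin{proof}
Let $V$ be a compact symmetric neighborhood of $e$ with $V^2\subset Q$. A maximal family of points $z_j\in B_n$ for which the sets $z_jV$ are disjoint has at most $Ce^{\kappa n}$ members, and $B_n\subset\bigcup_jz_jQ$. Thus $\cM_{B_n}\Phi\le\sum_jR_{z_j}\cM_Q\Phi$. Since $\|\cM_Q\Phi|W\|\le\|\cM_{Q^2}\Phi|Y\|\le C\|\Phi|W\|$, it follows that
\[
\|\cM_{B_n}\Phi|W\|\le Ce^{(b+\kappa/p)n}\|\Phi|W\|.
\]
Now use $\cP\Phi\le\sum_{n\ge1}e^{-a_0(n-1)}\cM_{B_n}\Phi$ and the $p$-triangle inequality.
\end{proof}

For $h\in\cS$ we have $|V_hf|\le C\,\cP V_gf$. So all non-zero vectors in $\cS$ define the same space $\CC(Y)$. The next statement is a simple case of the boundedness of molecules, compare \cite{VV}.

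\begin{proposition}\label{mol}
Let $Y$ have order $(p,b)$, let $X$ be relatively separated, and suppose that $\|u_i\|_{a_1,x_i}\le M$ for all $i\in I$. Then the maps
\[
\CC(Y)\to Y_d,\quad f\mapsto(\la f,u_i\ra),\qquad\qquad Y_d\to\CC(Y),\quad c\mapsto\sum_ic_iu_i
\]
have norm at most $CM$, where $C$ does not depend on $(u_i)$. The series converges weak-$*$. It converges in $\CC(Y)$ if the finite sequences are dense in $Y_d$.
\end{proposition}

\begin{proof}
We have $|\la f,u_i\ra|\le M\,\cP V_gf(x_i)\le Me^{a_0}\cP V_gf(y)$ for $y\in x_iQ$. Hence $\sum_i|\la f,u_i\ra|\chi_{x_iQ}\le CM\,\cP V_gf$, and Lemma \ref{peetre} bounds the first map.

For $c\in Y_d$ put $\Phi=\sum_i|c_i|\chi_{x_iQ}$. Then $\|\Phi|W\|\le C\|c|Y_d\|$ and $|c_i|e^{-a_0\ell(x_i,y)}\le e^{a_0}\cP\Phi(y)$. By (\ref{sum}) and (\ref{point}),
\[
\sum_i|c_i||V_gu_i(y)|\le CM\,\cP\Phi(y).
\]
The left side is also at most a multiple of $v(y)$, because $|c_i|\le Cv(x_i)\le Cv(y)e^{b\ell(y,x_i)}$. So the series converges weak-$*$, and Lemma \ref{peetre} bounds the second map. This bound implies the last assertion.
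\end{proof}

For a relatively separated set $X$ we call $\{g_{x_i}\}$ an \emph{atomic decomposition} of $\CC(Y)$ if the synthesis operator $S_{X,g}:Y_d\to\CC(Y)$, $c\mapsto\sum_ic_ig_{x_i}$, has a bounded linear right inverse.

\begin{definition}
Fix $X$, and let $a=a_2$. A vector $f$ is \emph{$(M,\eta)$-approximable at $x$} if
\[
f=\sum_ic_ig_{x_i}+r,\qquad\sum_i|c_i|e^{a\ell(x,x_i)}\le M,\qquad\|r\|_{a,x}\le\eta .
\]
\end{definition}

\begin{lemma}\label{super}
Let $S\subset\G$ be a Borel set and $\eta>0$. Suppose that $g_y$ is $(M,\eta)$-approximable at $y$ for each $y\in S$. If $\int_S|\Phi(y)|e^{a\ell(x,y)}dy\le A$, then $\int_S\Phi(y)g_y\,dy$ is $(e^aMA,\,2e^a\eta A)$-approximable at $x$. The coefficients and the remainder can be chosen linearly in $\Phi$ and independently of $x$.
\end{lemma}

\begin{proof}
Choose an open neighborhood $U\subset Q$ of $e$ on which $\|g_u-g\|_{a,e}\le\eta$. Cover $S$ by countably many sets $y_nU$ with $y_n\in S$. For $y\in S$ take the first $n$ with $y\in y_nU$, and let $c_i(y)$ be the coefficients chosen for $g_{y_n}$. The functions $c_i(y)$ and $r(y)=g_y-\sum_ic_i(y)g_{x_i}$ are measurable. They satisfy $\sum_i|c_i(y)|e^{a\ell(y,x_i)}\le e^aM$ and $\|r(y)\|_{a,y}\le2e^a\eta$. Integrate them against $\Phi$.
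\end{proof}

\begin{proposition}\label{crit}
Let $X$ be relatively separated. Suppose that, for some $M$, every $g_x$ is $(M,e^{-a}/4)$-approximable at $x$. Then $X$ is well-spread, and there are vectors $\gamma_i$ with $\sup_i\|\gamma_i\|_{a_1,x_i}<\infty$ and the following property. For every $Y$ of order $(p,b)$ and every $f\in\res$,
\begin{equation}\label{expan}
f=\sum_i\la f,\gamma_i\ra g_{x_i}=\sum_i\la f,g_{x_i}\ra\gamma_i
\end{equation}
with weak-$*$ convergence.
\end{proposition}

\begin{proof}
Let $\|f\|_{a,e}<\infty$ and apply Lemma \ref{super} with $S=\G$ and $\Phi=V_gf$. We obtain linear maps $c_i$ and $\cR$ such that $f=\sum_ic_i(f)g_{x_i}+\cR f$ and, for all $x$,
\[
\sum_i|c_i(f)|e^{a\ell(x,x_i)}\le e^aM\|f\|_{a,x},\qquad\|\cR f\|_{a,x}\le\tfrac12\|f\|_{a,x}.
\]
The continuous functions $\beta_i(x)=\sum_{n\ge0}c_i(\cR^ng_x)$ therefore satisfy
\[
g_x=\sum_i\beta_i(x)g_{x_i},\qquad\sum_i|\beta_i(x)|e^{a\ell(x,x_i)}\le C .
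\]
The first relation gives $\sum_i|\beta_i(x)|\ge1$. So $\inf_i\ell(x,x_i)$ is bounded in $x$, and $X$ is well-spread.

Put $\gamma_i=\int\overline{\beta_i(x)}\,g_x\,dx$. Then $\|\gamma_i\|_{a_1,x_i}\le C$, because $a=a_1+\kappa$. For $f\in\res$ we have $|V_gf|\le Ce^{b\ell}$, and Fubini's theorem yields
\[
V_gf(y)=\int V_gf(x)\la g_x,g_y\ra\,dx=\sum_i\la f,\gamma_i\ra\la g_{x_i},g_y\ra .
\]
Taking $f=g_z$ and conjugating gives $\la g_y,g_z\ra=\sum_i\la g_y,g_{x_i}\ra\la\gamma_i,g_z\ra$. We multiply this by $V_gf(y)$ and integrate to get $V_gf(z)=\sum_i\la f,g_{x_i}\ra\la\gamma_i,g_z\ra$. Both coefficient sequences are bounded by $Cv(x_i)$. As in Proposition \ref{mol}, the partial sums in (\ref{expan}) are then bounded in $\res$, so they converge weak-$*$ to $f$.
\end{proof}

\section{Band-Limited Vectors}

Let $\mu_f$ be the spectral measure of $f\in\Hi$ with respect to $\Theta$, and let $\spec(f)\subset(0,\infty)$ be its support. By (\ref{semi}), $\spec(f_x)=\Delta(x)\spec(f)$. Vectors with disjoint spectra are orthogonal. Note that $\mu_{Kg}$ is a probability measure and that $d\mu_g(t)=t\,d\mu_{Kg}(t)$.

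\begin{definition}
The vector $g$ is \emph{band-limited} if $\spec(g)$ is a compact subset of $(0,\infty)$. We then put $d_-=d_-(g)=\min\spec(g)$ and $d_+=\max\spec(g)$.
\end{definition}

If $\G$ is unimodular, this is no restriction, and $d_-=d_+=d_\pi$. The next lemma shows that cutting the reproducing formula along level sets of $\Delta$ produces a function of $\Theta$.

\begin{lemma}\label{mult}
Let $u,u'$ be in the domain of $K$, and let $\varphi$ be a bounded Borel function on $(0,\infty)$. Then, in the weak sense,
\[
\int_\G\varphi(\Delta(y))\la f,u_y\ra u'_y\,dy=\omega(\Theta)f,\qquad\text{where }\ \omega(t)=\la\varphi(t\Theta^{-1})Ku',Ku\ra .
\]
\end{lemma}

\begin{proof}
Pair both sides with $f'\in\Hi$. Each side becomes the integral of $\varphi$ against a finite complex measure on $(0,\infty)$. By uniqueness of the Fourier transform it suffices to treat $\varphi(s)=s^{i\tau}$ with $\tau\in\R$. By (\ref{semi}),
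\[
\Delta(y)^{i\tau}\la f,u_y\ra=\la\Theta^{i\tau}f,\pi(y)\Theta^{i\tau}u\ra .
\]
So (\ref{orth}) shows that the integral equals $\la\Theta^{-i\tau}Ku',Ku\ra\,\Theta^{i\tau}f$, which is $\omega(\Theta)f$.
\end{proof}

\begin{lemma}\label{narrow}
Let $g$ be band-limited and $t_0>d_-$. There is $h\in\cS$ with $\spec(h)\subset[d_-,t_0]$, $\|Kh\|=1$ and $\la Kg,Kh\ra>0$.
\end{lemma}

\begin{proof}
Put $h=\int_{\Delta(y)<t_0/d_+}V_gg(y)g_y\,dy$. This vector lies in $\cS$. By Lemma \ref{mult} we have $h=\omega(\Theta)g$ with $\omega(t)=\mu_{Kg}\big((td_+/t_0,\infty)\big)$. The function $\omega$ is positive for $t<t_0$ and vanishes for $t\ge t_0$. Hence $\spec(h)\subset[d_-,t_0]$ and $\la Kg,Kh\ra=\int\omega\,d\mu_{Kg}>0$. It remains to normalize $h$.
\end{proof}

We can now remove the upper part of the spectrum of an atom by subtracting atoms with larger values of $\Delta$.

\begin{lemma}\label{split}
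With $h$ as in Lemma \ref{narrow}, put $\Phi_x(y)=\la g_x,h_y\ra/\la Kg,Kh\ra$. Then $|\Phi_x(y)|\le C_{a'}e^{-a'\ell(x,y)}$ for every $a'$, and $\Phi_x(y)=0$ if $\Delta(y)>\Delta(x)d_+/d_-$. For $s>0$ the vector
\[
u=g_x-\int_{\Delta(y)\ge s}\Phi_x(y)g_y\,dy
\]
satisfies $\spec(u)\subset[d_-\Delta(x),\,t_0s]$ and $\|u\|_{a',x}\le C_{a'}$ for every $a'$. The constants do not depend on $x$ or $s$.
\end{lemma}

\begin{proof}
The decay of $\Phi_x$ holds because $g,h\in\cS$. The vanishing follows by comparing the spectra of $g_x$ and $h_y$. By (\ref{orth}) we have $u=\int_{\Delta(y)<s}\Phi_x(y)g_y\,dy$, which gives the bound on $\|u\|_{a',x}$. By Lemma \ref{mult}, $u=\omega(\Theta)g_x$ with
\[
\omega(t)=\la\chi_{(t/s,\infty)}(\Theta)Kg,Kh\ra/\la Kg,Kh\ra .
\]
This vanishes for $t\ge t_0s$, since $\spec(h)\subset[d_-,t_0]$.
\end{proof}

\section{Discretizations}

The following selection principle takes the place of Riemann sums. Its proof combines three classical ideas: a greedy tiling by F{\o}lner sets in the spirit of Ornstein and Weiss \cite{OW}, Landau's count of the eigenvalues of a concentration operator \cite{Lan}, and the choice of Fekete points, which is also used in \cite{GHOR}.

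\begin{proposition}\label{select}
Let $\delta,\eta>0$, $a\ge0$ and constants $(C_{a'})_{a'\ge0}$ be given. There is $L>0$ with the following property. Let $P$ be an orthogonal projection in $\Hi$, and put $\mu(E)=\int_E\|Pg_y\|^2dy$. Let $\Lambda\subset\G$ be locally finite. For $\xi\in\Lambda$ let $u^\xi\in P\Hi$ satisfy $\|u^\xi\|_{a',\xi}\le C_{a'}$ for all $a'$. Then there is a subset $X\subset\Lambda$ such that
\begin{itemize}
\item[(a)] $\#(X\cap E)\le(1+\delta)^2\mu(EB_L)$ for all compact sets $E$;
\item[(b)] for each $\xi\in\Lambda$ there are numbers $c_\zeta$ with $|c_\zeta|\le1$ and
\[
\Big\|u^\xi-\sum_{\zeta\in X\cap\xi B_L}c_\zeta u^\zeta\Big\|_{a,\xi}\le\eta .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take $c$, $R$ and $F$ from (F), with $R$ large, and put $L=2(c+1)R$. In the first three steps $\Lambda$ is finite.

\emph{Step 1: tiling.} We construct a partition of $\Lambda$ into sets $T_j$, and pairwise disjoint Borel sets $Z_j$, such that
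\begin{equation}\label{tile}
T_j\cup Z_j\text{ lies in a left translate of }B_{L/2},\qquad\mu(T_jB_R)\le(1+\delta)\mu(Z_j).
\end{equation}
Let $\Lambda_j$ be the set of points not yet assigned, and put $A_j=\Lambda_jB_R$. If $\mu(A_j)=0$, we split $\Lambda_j$ into singletons, pair each of them with the empty set, and stop. Otherwise we use the identity
\[
\int_\G\mu(A_j\cap xE)\,dx=\mu(A_j)\rho(E)
\]
for $E=F$ and for $E=FB_{2R}$. It shows that some $x$ satisfies
\[
0<\mu(A_j\cap xFB_{2R})\le(1+\delta)\mu(A_j\cap xF).
\]
Put $T_j=\Lambda_j\cap xFB_R$ and $Z_j=A_j\cap xF$. Then (\ref{tile}) holds. The set $T_j$ is non-empty because $Z_j$ is, so the process terminates. Moreover $A_{j+1}\cap xF=\emptyset$, so all later sets $Z_k$ are disjoint from $Z_j$.

\emph{Step 2: selection in one tile.} Fix a pair $(T,Z)=(T_j,Z_j)$ and consider the operator
\[
Af=\int_{TB_R}\la f,Pg_y\ra Pg_y\,dy .
\]
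It satisfies $0\le A\le I$ and has trace $\mu(TB_R)$. Let $\Pi$ be its spectral projection for the interval $[(1+\delta)^{-1},1]$, and let $N$ be the rank of $\Pi$. By (\ref{tile}),
\begin{equation}\label{rank}
N\le(1+\delta)^2\mu(Z)\le Ce^{\kappa L}.
\end{equation}
For $\xi\in T$ we have $Pu^\xi=u^\xi$, and therefore
\[
\frac{\delta}{1+\delta}\|(I-\Pi)u^\xi\|^2\le\la(I-A)u^\xi,u^\xi\ra\le\int_{\ell(\xi,y)>R}|V_gu^\xi(y)|^2dy .
\]
By (\ref{point}) it follows that $\|(I-\Pi)u^\xi\|\le\tau_R$, where $\tau_R$ decays faster than every exponential in $R$. Here $\tau_R$ depends on the data only through $\delta$ and $(C_{a'})$.

Among the subsets $X_T\subset T$ for which $(\Pi u^\zeta)_{\zeta\in X_T}$ is a basis of the span of $\{\Pi u^\xi:\xi\in T\}$, choose one whose parallelepiped has maximal volume. If the span is zero, take $X_T=\emptyset$. Then $\#X_T\le N$. By Cramer's rule, each $\xi\in T$ satisfies
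\[
\Pi u^\xi=\sum_{\zeta\in X_T}c_\zeta\Pi u^\zeta\qquad\text{with }|c_\zeta|\le1 .
\]

\emph{Step 3: the estimates.} Let $X$ be the union of the sets $X_T$. If $T_j$ meets $E$, then $Z_j\subset EB_L$. Since the $Z_j$ are disjoint, (\ref{rank}) gives (a).

The remainder $r=u^\xi-\sum_{\zeta\in X_T}c_\zeta u^\zeta$ satisfies $\Pi r=0$. Hence
\[
\|r\|\le(N+1)\tau_R,\qquad\|r\|_{2a+\kappa,\xi}\le(N+1)\,C_{2a+\kappa}\,e^{(2a+\kappa)L}.
\]
By (\ref{interp}) and (\ref{rank}) we get $\|r\|_{a,\xi}^2\le Ce^{(2a+3\kappa)L}\tau_R$. As $L$ is a fixed multiple of $R$, this is at most $\eta^2$ for large $R$. This proves (b), with $L$ independent of $P$, $\Lambda$ and the vectors $u^\xi$.

\emph{Step 4: infinite sets.} Exhaust $\Lambda$ by finite sets, and let $X^{(n)}$ be the corresponding selections. Along a subsequence their characteristic functions converge pointwise to that of a set $X\subset\Lambda$. Each instance of (a) or (b) involves only finitely many points of $\Lambda$, so both statements hold for $X$.
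\end{proof}

We come to the main result. The selection principle by itself would make us pay for the whole spectrum of $g$. To pay only for its lower edge, we cut $\G$ into thin slabs according to the value of $\Delta$. By Lemma \ref{split}, the rest of the spectrum of an atom can be passed on to higher slabs. A small proportion of slabs, called walls, carry their whole spectrum and stop this recursion.

\begin{theorem}\label{upper}
Let $g$ be rapid and band-limited, and let $\varepsilon>0$, $0<p\le1$ and $b\ge0$. There are a well-spread set $X=(x_i)_{i\in I}$ with
\[
D^+(X)\le d_-(g)+\varepsilon
\]
and vectors $\gamma_i$ with $|V_g\gamma_i(y)|\le Ce^{-a_1\ell(x_i,y)}$ such that the following holds for every $Y$ of order $(p,b)$.
\begin{itemize}
\item[(a)] Every $f\in\CC(Y)$ has the expansions
\[
f=\sum_{i\in I}\la f,\gamma_i\ra\pi(x_i)g=\sum_{i\in I}\la f,\pi(x_i)g\ra\gamma_i .
\]
They converge weak-$*$. They converge in $\CC(Y)$ if the finite sequences are dense in $Y_d$.
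\item[(b)] For $f\in\res$, membership in $\CC(Y)$ is equivalent to membership of either coefficient sequence in $Y_d$, and
\[
\|f|\CC(Y)\|\asymp\|(\la f,\gamma_i\ra)|Y_d\|\asymp\|(\la f,\pi(x_i)g\ra)|Y_d\| .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $a=a_2$ and $\eta_0=e^{-a}/4$. By Propositions \ref{mol} and \ref{crit}, it suffices to find $M$ and a relatively separated set $X$ with $D^+(X)\le d_-+\varepsilon$ such that every $g_x$ is $(M,\eta_0)$-approximable at $x$.

Suppose first that $\G$ is unimodular. Put $\eta=e^{-a}\eta_0/2$. Choose a neighborhood $U\subset Q$ of $e$ on which $\|g_u-g\|_{a,e}\le\eta$, and a locally finite set $\Lambda$ with $\Lambda U=\G$. Apply Proposition \ref{select} with $P=I$ and $u^\xi=g_\xi$. Since $\|g\|^2=d_\pi$, the set $X$ is relatively separated and $D^+(X)\le(1+\delta)^2d_\pi$. For $x\in\xi U$ the vector $g_x$ is $(M,2\eta)$-approximable at $\xi$, with $M$ independent of $x$. It is therefore $(e^aM,\eta_0)$-approximable at $x$. Taking $\delta$ small settles this case.

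From now on we fix $z\in\G$ with $\Delta(z)\ne1$.

\emph{Step 1: the slabs.} Choose $\sigma>1$ such that $\log\Delta(z)/\log\sigma$ is irrational and $d_-(\sigma-1)/\log\sigma<d_-+\varepsilon$. Choose an integer $m\ge1$ with $\sigma^m\ge d_+/d_-$. Then choose $t_0>d_-$ close to $d_-$, a large integer $n>m$ and a small $\delta>0$ so that
\begin{equation}\label{param}
\theta:=\frac{(n-m)(\sigma t_0-d_-)+m(\sigma d_+-d_-)}{n\log\sigma}
\quad\text{satisfies}\quad(1+\delta)^3\theta\le d_-+\varepsilon .
\end{equation}
For $k\in\Z$ let $S_k=\{x:\sigma^k\le\Delta(x)<\sigma^{k+1}\}$. The \emph{type} of $S_k$ is the residue $j\in\{0,\dots,n-1\}$ of $k$ modulo $n$. The slabs of type $j\ge n-m$ are the walls.

For $x\in S_k$ we write $g_x=u^x+w^x$ and define an interval $J_k$ as follows:
\begin{align*}
w^x&=0, & J_k&=[d_-\sigma^k,\,d_+\sigma^{k+1}] &&\text{if $S_k$ is a wall},\\
w^x&=\int_{\Delta(y)\ge\sigma^{k+1}}\Phi_x(y)g_y\,dy, & J_k&=[d_-\sigma^k,\,t_0\sigma^{k+1}] &&\text{otherwise}.
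\end{align*}
Let $P_k=\chi_{J_k}(\Theta)$. By Lemma \ref{split}, $u^x\in P_k\Hi$ and $\|u^x\|_{a',x}\le C_{a'}$ for all $a'$, uniformly in $x$. The integral defining $w^x$ extends only over $S_{k+1}\cup\dots\cup S_{k+m}$. Since $S_k$ is not a wall in this case, all these slabs have a strictly larger type than $S_k$. Put
\[
A=\sup_x\int_\G|\Phi_x(y)|e^{a\ell(x,y)}dy<\infty .
\]

\emph{Step 2: the points.} We treat the types $j=0,1,\dots,n-1$ in this order. Suppose that $\eta_j>0$ is given, and put $\eta_j'=e^{-a}\eta_j/3$. Choose an open symmetric neighborhood $U_j\subset Q$ of $e$ on which $\|g_u-g\|_{a,e}\le\eta_j'$. In each slab $S_k$ of type $j$ choose a maximal set $\Lambda_k$ with $\xi^{-1}\zeta\notin U_j$ for distinct $\xi,\zeta\in\Lambda_k$. It is locally finite, and $S_k\subset\Lambda_kU_j$.

Apply Proposition \ref{select} to $P_k$ and $(u^\xi)_{\xi\in\Lambda_k}$, with accuracy $\eta_j'$. This gives sets $X_k\subset\Lambda_k$ and a radius $L_j$ that depends only on $j$. By part (a) of that proposition there is a constant $N_j$ such that
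\[
\sum_{\zeta\in X_k\cap\xi B_{L_j}}e^{a\ell(\xi,\zeta)}\le N_j
\]
for all $\xi\in\G$ and all slabs $S_k$ of type $j$. Now choose $0<\eta_{j+1}\le\eta_j$ with
\begin{equation}\label{eta}
2e^a(1+N_j)A\,\eta_{j+1}\le\eta_j',
\end{equation}
and pass to the next type.

Finally let $X=\bigcup_kX_k$ and $L=\max_jL_j$. A set $xQ$ meets a bounded number of slabs, and it contains a bounded number of points of each $X_k$. So $X$ is relatively separated.

\emph{Step 3: approximation.} We show by downward induction on $j$ that there is $M_j$ such that $g_x$ is $(M_j,\eta_j)$-approximable at $x$ whenever $x$ lies in a slab of type at least $j$. For $j=n$ there is nothing to prove. Let $j<n$, let $S_k$ have type $j$, and let $x\in S_k$. Choose $\xi\in\Lambda_k$ with $x\in\xi U_j$. Proposition \ref{select}(b) gives
\[
g_x=\sum_\zeta c_\zeta g_\zeta+\Big(w^\xi-\sum_\zeta c_\zeta w^\zeta\Big)+r+(g_x-g_\xi),
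\]
where $\zeta$ runs through $X_k\cap\xi B_{L_j}$, $|c_\zeta|\le1$ and $\|r\|_{a,\xi}\le\eta_j'$. Also $\|g_x-g_\xi\|_{a,\xi}\le\eta_j'$.

The large bracket has the form $\int\Phi(y)g_y\,dy$. Here $\Phi$ vanishes outside the slabs of type greater than $j$, and $\int|\Phi(y)|e^{a\ell(\xi,y)}dy\le(1+N_j)A$. By the induction hypothesis, Lemma \ref{super} and (\ref{eta}), the bracket is $(M',\eta_j')$-approximable at $\xi$, with $M'$ depending only on $j$. Thus $g_x$ is $(N_j+M',3\eta_j')$-approximable at $\xi$, and hence $(e^a(N_j+M'),\eta_j)$-approximable at $x$. This completes the induction. The case $j=0$ is the required approximation property.

\emph{Step 4: the density.} Define
\[
\Psi(s)=\sum_{k\in\Z}s\,\sigma^{-k}\chi_{J_k}(s),\qquad\psi(s)=\int\Psi(st)\,d\mu_{Kg}(t).
\]
By (\ref{semi}) and $d\mu_g=t\,d\mu_{Kg}$ we have $\sum_k\sigma^{-k}\|P_kg_y\|^2=\Delta(y)^{-1}\psi(\Delta(y))$. So Proposition \ref{select}(a) gives, for compact $E$,
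\begin{equation}\label{count}
\nu_X(E)\le\sum_k\sigma^{-k}\#(X_k\cap E)\le(1+\delta)^2\int_{EB_L}\psi(\Delta(y))\,d\rho(y).
\end{equation}
As a function of $\log s$, the function $\Psi$ is bounded, piecewise continuous and periodic with period $n\log\sigma$. Its mean value is
\[
\frac1{n\log\sigma}\sum_{k=0}^{n-1}\sigma^{-k}\int_{J_k}ds=\theta .
\]
Irrational rotations equidistribute uniformly in the starting point. Hence there is $N$ such that $N^{-1}\sum_{l=0}^{N-1}\Psi(s\Delta(z)^l)\le(1+\delta)\theta$ for all $s>0$. The same inequality holds for $\psi$, because $\mu_{Kg}$ is a probability measure.

Put $L'=L+N\ell(z)$. Since $\rho$ is right invariant, for $0\le l<N$ we have
\[
\int_{EB_L}\psi(\Delta(y))\,d\rho(y)\le\int_{EB_{L'}}\psi(\Delta(y)\Delta(z)^l)\,d\rho(y).
\]
We average over $l$ and insert the result into (\ref{count}). This yields $\nu_X(E)\le(1+\delta)^3\theta\,\rho(EB_{L'})$. By (\ref{param}), $D^+(X)\le d_-+\varepsilon$.
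\end{proof}

For unimodular groups the points can be taken from any given decomposition. In particular this applies to those of \cite{Rau,VV}.

\begin{theorem}\label{thin}
Let $\G$ be unimodular and $g$ rapid. Suppose that $\{g_\xi\}_{\xi\in\Lambda}$ is an atomic decomposition of $\CC(Y)$. For every $\varepsilon>0$ there is a subset $X\subset\Lambda$ with $D^+(X)\le d_\pi+\varepsilon$ such that $\{g_\xi\}_{\xi\in X}$ is an atomic decomposition of $\CC(Y)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{select} with $P=I$, $u^\xi=g_\xi$, $a=a_1$ and $(1+\delta)^2d_\pi\le d_\pi+\varepsilon$. It gives a set $X$ of the required density and relations
\[
g_\xi=\sum_{\zeta\in X\cap\xi B_L}c_{\zeta\xi}\,g_\zeta+r^\xi,\qquad|c_{\zeta\xi}|\le1,\quad\|r^\xi\|_{a_1,\xi}\le\eta .
\]
The matrix $B=(c_{\zeta\xi})$ is bounded from $Y_d(\Lambda)$ to $Y_d(X)$, since
\[
\sum_\zeta|(B\lambda)_\zeta|\chi_{\zeta Q}\le C\sum_\xi|\lambda_\xi|\chi_{\xi B_{L+1}} .
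\]
By Proposition \ref{mol}, the operator $S_{\Lambda,g}-S_{X,g}B$ has norm at most $C\eta$, with $C$ independent of $\eta$. For small $\eta$ a Neumann series shows that $S_{X,g}B$ has a bounded right inverse. Then so does $S_{X,g}$.
\end{proof}

\section{Optimality of the Density}

The lower bound needs an atomic decomposition of only one coorbit space, which need not be $\Hi$. We use a dimension count in the manner of Landau \cite{Lan} on each sublevel set of $\Delta$, and then integrate over the level.

\begin{theorem}\label{lower}
Let $g$ be rapid and band-limited. If $\{g_{x_i}\}_{i\in I}$ is an atomic decomposition of $\CC(Y)$ for some $Y$, then $D^-(X)\ge d_-(g)$.
\end{theorem}

\begin{proof}
Fix $q>1$ and $0<\delta<1$. Take $h$ from Lemma \ref{narrow} with $t_0=qd_-$. Then
\begin{equation}\label{hnorm}
\int_\G|V_hh|^2=\|h\|^2=\la\Theta Kh,Kh\ra\ge d_- .
\end{equation}
Expand $h_y=\sum_i\lambda_i(y)g_{x_i}$ by means of the right inverse. Proposition \ref{mol}, applied to a family with only one non-zero vector, gives
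\[
|\lambda_i(y)|\,\|\chi_{x_iQ}|Y\|\le C\|h_y|\CC(Y)\|\le C\|h_y\|_{a_1,x_i}\|\chi_{x_iQ}|Y\| .
\]
Hence $|\lambda_i(y)|\le Ce^{a_1\ell(y,x_i)}$.

Take $c$, $R$ and $F$ from (F), with $R$ large, and put $F'=FB_{2R}$. For $x\in\G$ and $t>0$ let
\[
\Omega=xFB_R,\qquad\Omega_t=\Omega\cap\{\Delta<t\},\qquad I_t=\{i:x_i\in xF',\ \Delta(x_i)<qt\}.
\]
Let $T_t$ be the integral operator on $L^2(\Omega_t)$ with kernel $k(y',y)=\la h_y,h_{y'}\ra$. It is a compression of the orthogonal projection $V_hV_h^*$, so $\|T_t\|\le1$. For $y,y'\in\Omega_t$ we have
\[
k(y',y)=\sum_i\lambda_i(y)\la g_{x_i},h_{y'}\ra .
\]
The terms with $\Delta(x_i)\ge qt$ vanish, because $g_{x_i}$ and $h_{y'}$ then have disjoint spectra. If $x_i\notin xF'$, then $\ell(y',x_i)>R$. Also $\ell(y,y')\le2(c+1)R$. So the terms with $i\notin I_t$ contribute at most
\[
Ce^{2a_1(c+1)R}\sum_{\ell(y',x_i)>R}e^{a_1\ell(y',x_i)}|\la g_{x_i},h_{y'}\ra|\le\tau_R .
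\]
By (\ref{sum}), the bound $\tau_R$ can be chosen to decay faster than every exponential in $R$, uniformly in $x,t,y,y'$.

Let $\Pi$ be the orthogonal projection in $L^2(\Omega_t)$ onto the span of the functions $V_hg_{x_i}$, $i\in I_t$. We have shown that $\|(I-\Pi)k(\cdot,y)\|_2^2\le\tau_R^2|\Omega_t|$ for each $y\in\Omega_t$. The Hilbert--Schmidt norm therefore satisfies
\[
\|T_t\|_{HS}^2=\|\Pi T_t\|_{HS}^2+\|(I-\Pi)T_t\|_{HS}^2\le\#I_t+\tau_R^2\,|\Omega|\,|\Omega_t| .
\]
Multiplying by $t^{-2}$ and integrating over $t>0$, we obtain
\[
\int_\Omega\int_\Omega\frac{|k(y',y)|^2}{\max\{\Delta(y),\Delta(y')\}}\,dy'\,dy\le q\,\nu_X(xF')+\tau_R^2\,|\Omega|\,\rho(\Omega).
\]
If $k(y',y)\ne0$, then the spectra of $h_y$ and $h_{y'}$ meet, so $\Delta(y')\le q\Delta(y)$. Restricting to $y\in xF$ and $y'\in yB_R$, we see that the left side is at least $q^{-1}\rho(xF)\int_{B_R}|V_hh|^2$. Moreover $|\Omega|\le Ce^{\kappa(c+1)R}$ and $\rho(\Omega)\le(1+\delta)\rho(xF)$. In view of (\ref{hnorm}), a sufficiently large $R$ gives
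\[
(1-\delta)q^{-2}d_-\,\Delta(x)^{-1}\rho(F)\le\nu_X(xF')\qquad\text{for all }x\in\G .
\]
Integrate this over $x$ in a compact set $E$. Since $|\{x:x_i\in xF'\}|=\rho(F')$, we get
\[
(1-\delta)q^{-2}d_-\,\rho(E)\rho(F)\le\rho(F')\,\nu_X(EF')\le(1+\delta)\rho(F)\,\nu_X(EB_{(c+2)R}).
\]
Thus $D^-(X)\ge\frac{1-\delta}{1+\delta}\,q^{-2}d_-$. Now let $\delta\to0$ and $q\to1$.
\end{proof}

Theorems \ref{upper} and \ref{lower}, together with $D^-\le D^+$, give the formula announced in the introduction.

\begin{corollary}\label{formula}
Let $g$ be rapid and band-limited. Then (\ref{main}) holds for every $Y$, both for $D^+$ and for $D^-$.
\end{corollary}

For unimodular groups a perturbation argument reaches vectors without rapid decay.

\begin{corollary}\label{generic}
Let $\G$ be unimodular. Let $\EE\subset\CC(Y)$ be a quasi-Banach space that contains $\cS$ as a dense subspace. Assume that $\|S_{X,u}\|_{Y_d\to\CC(Y)}\le C_X\|u|\EE\|$ for all $u\in\EE$ and all relatively separated sets $X$.
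\begin{itemize}
\item[(a)] If $u\in\EE$ and $\{\pi(x_i)u\}$ is an atomic decomposition of $\CC(Y)$, then $D^-(X)\ge d_\pi$.
\item[(b)] The vectors $u\in\EE$ for which the infimum in (\ref{main}) equals $d_\pi$ form a dense $G_\delta$ subset of $\EE$.
\end{itemize}
\end{corollary}

\begin{proof}
For fixed $X$, the set $O_X$ of all $u\in\EE$ for which $S_{X,u}$ has a bounded right inverse is open. If it is non-empty, it contains a non-zero vector of $\cS$, and Theorem \ref{lower} gives (a). By Theorem \ref{upper}, the union of the sets $O_X$ with $D^+(X)\le d_\pi+1/n$ contains $\cS\setminus\{0\}$. So this union is open and dense for each $n$, and Baire's theorem gives (b).
\end{proof}

For example, let $Y=L^p_w$ with $0<p\le1$ and a submultiplicative weight $1\le w\le Ce^{b\ell}$. Then one can take the largest possible class $\EE=\CC(Y)$. Indeed, $Y_d=\ell^p_w$ and $\|u_x|\CC(Y)\|\le w(x)\|u|\CC(Y)\|$, and $\cS$ is dense by Theorem \ref{upper}(a).

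\section{Modulation Spaces and Wavelets}

Consider first the Schr\"odinger representation of the reduced Heisenberg group, for which $d_\pi=1$. Its coorbit spaces include the modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$, see \cite[Section 8]{Rau}. For the logarithmic length of Remark \ref{remF}(b), every non-zero Schwartz function is rapid, and the polynomially moderate weights $m$ are admitted. For the word length, all moderate weights are admitted, including exponential ones. The rapid vectors then include all non-zero finite linear combinations of Hermite functions. In both cases $M^{p,q}_m$ has Gabor expansions of density at most $1+\varepsilon$, and none of density less than $1$. For polynomial weights the existence can also be derived from \cite{BCL} and a Wiener lemma. That route is not available for exponential weights.

The theory also applies to unimodular groups of exponential growth. Let $T_x$, $M_\omega$ and $D_t$ denote translation, modulation and unitary dilation by $e^t$ on $L^2(\R)$. The operators $\tau(M_\omega T_xD_t)\otimes(M_sT_t)$, $|\tau|=1$, form such a group, which is solvable and acts irreducibly on $L^2(\R^2)$; compare the examples in \cite{BelV}. Its word length is at most $C(1+|s|+|t|+\log(1+|x|+|\omega|))$. The normalized Gaussian satisfies
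\[
|V_gg|\le\exp\Big(-\frac\pi2\big(s^2+t^2+e^{-2|t|}(x^2+\omega^2)\big)\Big),
\]
so it is rapid.

Next let $\G=\R^n\rtimes(\R_+\times O(n))$, with left Haar measure $s^{-n-1}dx\,ds\,dA$, where $dA$ has total mass one. It acts on $L^2(\R^n)$ by
\[
\pi(x,s,A)f(y)=s^{-n/2}f(s^{-1}A^{-1}(y-x)).
\]
This is the representation behind the homogeneous Besov and Triebel--Lizorkin spaces, see \cite{Gro,Rau}. With $\hat f(\xi)=\int f(y)e^{-2\pi iy\cdot\xi}dy$, polar coordinates give
\[
\|Kg\|^2=|S^{n-1}|^{-1}\int_{\R^n}|\hat g(\xi)|^2|\xi|^{-n}d\xi ,
\]
where $|S^{n-1}|$ is the area of the unit sphere. So $\Theta$ is the Fourier multiplier $|S^{n-1}|\,|\xi|^n$. Suppose that $0\ne\hat g\in C_c^\infty(\R^n\setminus\{0\})$. Then $V_gg$ has compact support in $s$ and decays faster than every power of $|x|$. A translation by $x$ has word length $O(\log(2+|x|))$. Hence $g$ is rapid and band-limited, and Corollary \ref{formula} takes the following form.

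\begin{theorem}
Let $0\ne\hat g\in C_c^\infty(\R^n\setminus\{0\})$. For every $Y$, the infimum of the densities of the sets $X$ for which $\{\pi(x_i)g\}$ is an atomic decomposition of $\CC(Y)$ equals
\[
|S^{n-1}|\,\operatorname{dist}(0,\operatorname{supp}\hat g)^n .
\]
For $Y=L^2(\G)$ this is the infimum of the densities of the wavelet frames of $L^2(\R^n)$ generated by $g$.
\end{theorem}

The same reasoning applies to the shearlet groups and the diagonal dilation groups, when $\hat g$ is smooth and compactly supported in the open dual orbit.

\begin{remark}
Formula (\ref{main}) does not extend to all the vectors admitted in \cite{Rau,VV}. Let the connected affine group, with Haar measure $s^{-2}dx\,ds$, act on the Hardy space. Then $\Theta$ is multiplication by $\xi>0$. The Cauchy wavelet $\hat g(\xi)=\xi^\alpha e^{-2\pi\xi}$ is admitted for $Y=L^2$ when $\alpha$ is large, and $\inf\spec(g)=0$.

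The functions $s^{-\alpha-1/2}V_gf(x,s)$ form the Bergman space of the upper half-plane with weight $s^{2\alpha-1}$. Identify $\G$ with the unit disc by the Cayley transform, and put $\varphi_r(z)=\log(1/|z|)$ for $1/2<|z|<r$ and $\varphi_r(z)=0$ otherwise. Suppose that $\{g_{x_i}\}$ is a frame. Seip's sampling theorem \cite{Seip} then implies that, for $r$ close to $1$,
\[
\sum_i\varphi_r(y^{-1}x_i)\ge\alpha\log\frac1{1-r}\qquad\text{for all }y\in\G .
\]
We have $\int\varphi_r(y^{-1}x_i)\,d\rho(y)=\Delta(x_i)^{-1}\int\varphi_r(y)\,dy$ and $\int\varphi_r(y)\,dy\sim2\pi\log\frac1{1-r}$ as $r\to1$. Integrating the inequality over a compact set with respect to $\rho$ therefore gives $D^-(X)\ge\alpha/(2\pi)>0$.

This vector is neither rapid nor band-limited. We do not know whether, for band-limited vectors, rapid decay can be replaced by the amalgam conditions of \cite{VV}. In particular, we do not know whether the set in Corollary \ref{generic}(b) contains every non-zero vector.
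\end{remark}

\end{document}
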